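\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm,xspace,booktabs,enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\pmms}{\textsc{pmms}\xspace}
\newcommand{\gmms}{\textsc{gmms}\xspace}
\newcommand{\efo}{\textsc{ef}1\xspace}
\newcommand{\efx}{\textsc{efx}\xspace}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\case}[1]{\smallskip\noindent\underline{#1}}
\setlist[enumerate]{itemsep=2pt,topsep=3pt,parsep=0pt}

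\title{Two More Birds: Reaching $2/3$ for GMMS and $4/5$ for PMMS\\ via Prices and Envy Cycle Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Groupwise and pairwise maximin share fairness (\gmms and \pmms) require that an agent could not secure more by redividing the goods of a group, or of a pair, to which she belongs. Neither can always be satisfied, even with additive valuations. The best known approximation factors were $\phi-1\approx 0.618$ for \gmms, where $\phi$ is the golden ratio, and $(\sqrt{17}-1)/4\approx 0.781$ for \pmms. We improve both, for any number of additive agents and in polynomial time. Our first algorithm returns a $2/3$-\gmms allocation that is also envy-free up to one good (\efo) and a $3/5$-approximation of envy-freeness up to any good (\efx). Our second algorithm returns a $4/5$-\pmms allocation. For many agents, these factors were known, even existentially, only under restrictions on the valuations, such as a common ranking of the goods.
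\end{abstract}

\section{Introduction}

Envy-freeness is the traditional standard of fair division, but it cannot be met when the goods are indivisible. The discrete theory is therefore built on relaxations. Some of these compare two bundles after a good is removed, as do \emph{envy-freeness up to one good} (\efo) \citep{LMMS04,Budish11} and \emph{up to any good} (\efx) \citep{CKMPSW19}. Others compare a bundle with the \emph{maximin share}, the value an agent can secure by dividing a set of goods and choosing last. Asking for this value within every pair of agents gives \emph{pairwise maximin share fairness} (\pmms) \citep{CKMPSW19}. Asking for it within every group gives \emph{groupwise maximin share fairness} (\gmms) \citep{BBKN18}.

\citet{AMN20} showed that one simple algorithm does well on all four notions. It runs a short draft, followed by envy cycle elimination, and its output is $0.618$-\efx, $0.553$-\gmms, \efo and $2/3$-\pmms. The \gmms factor has since been raised to $0.618$ \citep{AKMS26}. For \pmms alone, the best factor has been $0.781$ since the thesis of \citet{Kurokawa17}. We also know now that exact \pmms allocations, and hence exact \gmms allocations, may fail to exist \citep{Aziz26,Golz26,BLLLT26}. For these two notions, approximation is thus unavoidable.

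Envy cycle elimination achieves more when the agents rank the goods in the same way, namely $2/3$ for \gmms \citep{AKMS26} and $4/5$ for \pmms \citep{FFNP26}. We show that both factors can be attained with no such assumption.

\medskip
\noindent\textbf{Contribution.} Our results are summarized as follows.

\begin{mainthm}
For any number of agents with additive valuations, we can compute in polynomial time
\begin{enumerate}[label=\rm\roman*)]
\item an allocation that is simultaneously $2/3$-\gmms, \efo, $3/5$-\efx and $2/3$-\pmms;
\item an allocation that is $4/5$-\pmms.
\end{enumerate}
\end{mainthm}

Part i) is the endpoint of a trade-off. For every rational $\theta\in[3/2,\phi]$, where $\phi=(1+\sqrt5)/2$, Algorithm~\ref{alg:gmms} is $\frac1\theta$-\gmms and $\frac{\theta}{\theta+1}$-\efx, as well as \efo and $2/3$-\pmms. As $\theta$ approaches $\phi$, we recover the best simultaneous guarantee known for \gmms, \efx and \efo. Table~\ref{tab:results} has the comparison.

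\begin{table}[ht]
\centering
\begin{tabular}{@{}lllll@{}}
\toprule
 & \efx & \efo & \gmms & \pmms\\ \midrule
{\small \citet{AMN20}} & $0.618$ & $1$ & $0.553$ & $0.667$\\
{\small \citet{AKMS26}} & $0.618$ & $1$ & $0.618$ & \\
{\small Best known, each notion separately} & $0.707$ & $1$ & $0.618$ & $0.781$\\ \midrule
{\small Algorithm~\ref{alg:gmms} with $\theta=3/2$} & $0.6$ & $1$ & $\mathbf{0.667}$ & $0.667$\\
{\small Algorithm~\ref{alg:pmms}} & & & & $\mathbf{0.8}$\\ \bottomrule
\end{tabular}
\caption{\small Approximation factors for general additive instances. The entries of the third row are due to \citet{HV26}, \citet{LMMS04}, \citet{AKMS26} and \citet{Kurokawa17}, in this order.}
\label{tab:results}
\end{table}

Both algorithms start from a matching that is supported by prices, and both end with envy cycle elimination. The new work lies in between. For \gmms, the agents who hold an expensive good are the bottleneck of earlier analyses. We let them trade that good for two unallocated ones, and we restore the prices after each trade. In the end each of them has at most one large unallocated good, and a single such good averages out in every group. For \pmms, we assign second goods by a matching with carefully chosen weights, and then give out some third goods in an order resembling an ascending auction.

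We do not improve the best known factor for \efx. Our two new factors are attained by different allocations, and reaching $2/3$ for \gmms lowers the \efx factor from $0.618$ to $0.6$. We were unable to remove this loss. The optimal factors for \gmms and \pmms remain open.

\medskip
\noindent\textbf{Related work.} For \gmms, the factor $1/2$ of \citet{BBKN18} was improved to $4/7$ by \citet{AMN20} and \citet{CKMS21}, and then to $\phi-1$ by \citet{AKMS26}. The last paper is the closest to Sections~\ref{sec:alg} and~\ref{sec:guarantees}. It obtains $2/3$ for four agents, or when all agents agree on the $n$ best goods, and $0.72$ for three agents. It also proves the factor $1/\theta$, for $\theta\ge3/2$, for the agents who take part in the draft. We reprove this part for our algorithm by a short weighting argument; what is new is the treatment of the remaining agents.

For \pmms, \citet{FN26} improve the factor for identical rankings from $4/5$ to $0.809$. They obtain $0.828$ for an epistemic relaxation, and show that no factor above $0.9721$ is possible in general. The idea that an agent should give up her initial bundle only for a significantly better one is due to \citet{Kurokawa17}, and we use it in Section~\ref{sec:pmms}.

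For \efx, \citet{HV26} has recently shown that the factor $1/\sqrt2$ is achievable. An earlier version of that manuscript, with factor $0.6477$, also arranges that each agent has at most one large unallocated good, by a different construction and for a different purpose. The rescaling in Lemma~\ref{lem:prices} goes back to the envy-rank of \citet{FHLSY21}, and is stated in essentially this form by \citet{HV26}. Our preprocessing combines two further known ideas: letting an agent take an envied set of unallocated goods \citep{CKMS21}, and working with minimal equilibrium prices in a matching market \citep{DGS86}.

\section{Preliminaries}\label{sec:prelims}

There is a set $N$ of $n$ agents and a set $M$ of $m$ goods. Agent $i$ has an additive valuation $v_i$ with $v_i(g)\ge0$ for all $g\in M$. A \emph{partial allocation} is a tuple of disjoint bundles, one for each agent, and its \emph{pool} is the set of unallocated goods. An \emph{allocation} is a partial allocation whose pool is empty. In statements about running time, the values are rational numbers given in binary.

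\subsection{Fairness Concepts}

For $S\subseteq M$, the \emph{$k$-maximin share} $\bmu_i(k,S)$ is the maximum of $\min_{\ell}v_i(S_\ell)$ over all partitions of $S$ into $k$ possibly empty parts $S_1,\dots,S_k$.

\begin{definition}
Let $\alpha\in(0,1]$. An allocation $\cA=(A_1,\dots,A_n)$ is
\begin{enumerate}[label=\rm\alph*)]
\item \efo, if for all $i,j$ with $A_j\ne\emptyset$ there is a $g\in A_j$ with $v_i(A_i)\ge v_i(A_j\setminus\{g\})$;
\item $\alpha$-\efx, if $v_i(A_i)\ge\alpha\, v_i(A_j\setminus\{g\})$ for all $i,j$ and all $g\in A_j$;
\item $\alpha$-\pmms, if $v_i(A_i)\ge\alpha\,\bmu_i(2,A_i\cup A_j)$ for all $i\ne j$;
\item $\alpha$-\gmms, if $v_i(A_i)\ge\alpha\,\bmu_i(|Q|,\bigcup_{j\in Q}A_j)$ for all $Q\subseteq N$ and all $i\in Q$.
\end{enumerate}
\end{definition}

None of these notions changes when a valuation is multiplied by a positive constant. From now on we assume that \emph{all values are positive and $m\ge3n+1$}. Appendix~\ref{app:positive} shows that this loses no generality.

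We collect some elementary bounds on the share for two parts.

\begin{lemma}\label{lem:bounds}
Fix an agent $i$, and write $v=v_i$ and $\bmu(S)=\bmu_i(2,S)$.
\begin{enumerate}[label=\rm\alph*)]
\item $\bmu(S)\le v(S)/2$, and $\bmu(S)\le v(S\setminus\{g\})$ for every $g\in S$.
\item If $Y\subseteq S$ and $|Y|=3$, then $\bmu(S)\le\max_{g\in Y}v(g)+v(S\setminus Y)$.
\item If $|B|=3$, $h\notin B$, and any two goods of $B$ are together worth at most $c$, then $\bmu(\{h\}\cup B)\le\max\{v(h),c\}$.
\item $\bmu(S\cup Z)\le\bmu(S)+v(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an optimal partition. For a), one part is worth at most half of the total, and one part misses $g$. For b), one part contains at most one good of $Y$. For c), either $h$ forms a part by itself, or the other part has at most two goods. For d), deleting $Z\setminus S$ leaves a partition of $S$ and reduces each part by at most $v(Z)$.
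\end{proof}

\subsection{Known Subroutines}

The first tool is a matching with prices. We include its short proof.

\begin{lemma}[following \citealp{FHLSY21}]\label{lem:prices}
We can compute in polynomial time distinct goods $h_1,\dots,h_n$, numbers $u_i>0$ and prices $p_i\ge1$ such that, for all $i,j\in N$ and all $g\notin\{h_1,\dots,h_n\}$,
\[
v_i(h_i)=p_iu_i,\qquad v_i(h_j)\le p_ju_i,\qquad v_i(g)\le u_i .
\]
\end{lemma}

\begin{proof}
Choose the $h_i$ to maximize $\prod_iv_i(h_i)$; this is an assignment problem. In the complete directed graph on $N$, give the edge $(i,j)$ the weight $v_i(h_j)/v_i(h_i)$, and let the weight of a walk be the product of its edge weights. By optimality, no cycle has weight above $1$. Hence the maximum weight $p_j\ge1$ of a walk ending at $j$ is attained by a simple path, possibly with no edges, and it can be found by the Bellman--Ford algorithm.

Put $u_i=v_i(h_i)/p_i$. Extending a best walk for $i$ by the edge $(i,j)$ gives $v_i(h_j)/u_i\le p_j$. Shifting the goods backwards along a best path for $i$, and giving $g$ to $i$, multiplies the product by $v_i(g)/u_i$. So this ratio is at most $1$.
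\end{proof}

The second tool is the algorithm of \citet{LMMS04}, with thresholds in the spirit of \citet{Kurokawa17}. Given numbers $T_i\ge0$ and a partial allocation $\cA$, the \emph{envy graph} has an edge $(i,j)$ whenever $v_i(A_j)>\max\{v_i(A_i),T_i\}$.

\begin{algorithm}[ht]
\DontPrintSemicolon
$\cA=\cD$\;
\For{each good $g$ in the pool of $\cD$, in lexicographic order}{
 \While{the envy graph has a cycle}{give each agent on the cycle the bundle of her successor\;}
 add $g$ to the bundle of an agent with no incoming edge\;
}
\Return $\cA$\;
\caption{Envy-Cycle-Elimination$(\cD,T)$}\label{alg:ece}
\end{algorithm}

\begin{lemma}\label{lem:ece}
Algorithm~\ref{alg:ece} runs in polynomial time and returns an allocation $\cA$ with the following properties.
\begin{enumerate}[label=\rm\alph*)]
\item For every $i$ we have $v_i(A_i)\ge v_i(D_i)$. Moreover, $A_i\supseteq D_i$ or $v_i(A_i)>T_i$.
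\item Every bundle $B$ of $\cA$ is a bundle of $\cD$ or is \emph{extended}, meaning that it contains a good $g$ from the pool of $\cD$ with $v_i(B\setminus\{g\})\le\max\{v_i(A_i),T_i\}$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
No agent's value ever decreases, and an agent on a cycle receives more than $T_i$. This gives a). For b), let $g$ be the last good added to $B$; the bundle had no incoming edge at that time. Between two additions the bundles are fixed and each rotation strictly improves some agent, so there are at most $n^2$ rotations.
\end{proof}

\section{A Universally Fair Algorithm Based on Prices}\label{sec:alg}

Fix a rational $\theta\in[3/2,\phi]$. Algorithm~\ref{alg:gmms} keeps the outline of \citet{AMN20}: a preprocessing step, a draft for the agents in a set $L$, and envy cycle elimination. The difference lies in the preprocessing, which works with the following objects.

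\begin{definition}\label{def:priced}
Let $\cP$ be a partial allocation whose bundles have one or two goods, and let $u_1,\dots,u_n>0$. The \emph{price} of a good $g$ is $\pi(g)=\max\{1,\max_iv_i(g)/u_i\}$. We call $(\cP,u)$ \emph{priced} if
\begin{enumerate}[label=\rm(P\arabic*),leftmargin=*]
\item every good that is in the pool, or in a bundle of two goods, has price $1$;
\item $v_i(g)=\pi(g)u_i$ whenever $P_i=\{g\}$;
\item $v_i(P_i)=\theta u_i$ whenever $|P_i|=2$.
\end{enumerate}
It is \emph{stable} if, in addition, $v_i(\{g,g'\})\le\theta u_i$ for every agent $i$ and any two pool goods $g,g'$.
\end{definition}

The matching of Lemma~\ref{lem:prices} is priced, with $\pi(h_j)=p_j$. In a priced pair $(\cP,u)$, a \emph{root} is an agent who holds two goods, or a single good of price $1$. For $i\ne j$, there is a \emph{tight edge} from $i$ to $j$ if $P_j$ is a singleton $\{g\}$ and $v_i(g)=\pi(g)u_i$. An agent is \emph{reachable} if a path of tight edges, possibly empty, leads to her from a root.

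\begin{algorithm}[ht]
\DontPrintSemicolon
$(\cP,u)=\text{Preprocessing}(N,M,\theta)$\;
$L=\{i\in N: v_i(P_i)<\theta u_i\}$\tcc*{each $i\in L$ holds one good $h_i$}
$\cD=\cP$\;
\For{$i\in L$ in nondecreasing order of $p_i=\pi(h_i)$}{add to $D_i$ the pool good $s_i$ that $i$ values most\;}
\Return Envy-Cycle-Elimination$(\cD,(0,\dots,0))$\;
\caption{Price-Draft-and-Eliminate$(N,M,\theta)$}\label{alg:gmms}
\end{algorithm}

\begin{algorithm}[ht]
\DontPrintSemicolon
let $(\cP,u)$ be given by Lemma~\ref{lem:prices}, and let prices always be as in Definition~\ref{def:priced}\;
\While{true}{
 \While{the set $Z$ of unreachable agents is nonempty}{
  $\rho=\min\big\{\pi(g)/\max\{1,\max_{i\notin Z}v_i(g)/u_i\}\;:\;j\in Z,\ P_j=\{g\}\big\}$\;
  multiply $u_j$ by $\rho$ for every $j\in Z$\label{line:scale}\;
 }
 \lIf{$(\cP,u)$ is stable}{\Return $(\cP,u)$}
 choose an agent $k$ and pool goods $g,g'$ with $v_k(\{g,g'\})>\theta u_k$\;
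 let $i_0,\dots,i_\ell=k$ be a shortest path of tight edges from a root to $k$\;
 return $P_{i_0}$ to the pool, and give each $i_t$ with $t<\ell$ the bundle of $i_{t+1}$\label{line:shift}\;
 set $P_k=\{g,g'\}$ and $u_k=v_k(P_k)/\theta$\label{line:pair}\;
}
\caption{Preprocessing$(N,M,\theta)$}\label{alg:pre}
\end{algorithm}

Some intuition may help here. An agent outside $L$ gets no pick in the draft, so she should not have many valuable goods in the pool. Stability says that she has at most one. If she has two, she takes them, and her old good is passed along a tight path. Only goods of price $1$ return to the pool in this way, so the pool never acquires a good that is too valuable to anybody.

\section{Fairness Guarantees of Algorithm~\ref{alg:gmms}}\label{sec:guarantees}

We first check that the preprocessing does what it should.

\begin{lemma}\label{lem:pre}
Algorithm~\ref{alg:pre} returns a stable priced pair in polynomial time.
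\end{lemma}

\begin{proof}
We show that $(\cP,u)$ remains priced and that no $u_i$ ever decreases. Note that increasing some $u_i$ cannot increase a price.

Consider line~\ref{line:scale}. Each agent of $Z$ holds a single good of price above $1$, and no tight edge enters $Z$ from outside. So $\rho>1$. By the choice of $\rho$, the price of each good held in $Z$ is divided by exactly $\rho$, and it is still attained by its holder. All other prices are unchanged. Thus (P1)--(P3) persist, and reachable agents stay reachable. An agent $j$ who attains the minimum becomes a root or gains a tight edge from outside $Z$. Hence the inner loop has at most $n$ iterations.

Now consider lines~\ref{line:shift}--\ref{line:pair}. Since $i_0$ is a root, the goods returned to the pool have price $1$, and so do $g$ and $g'$. The number $u_k$ strictly increases and the others are unchanged. Each $i_t$ with $t<\ell$ receives a single good whose price she attains, because the edge is tight. So all prices are unchanged and (P1)--(P3) hold again.

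Line~\ref{line:pair} raises $u_k$ to one of the at most $m^2$ numbers $v_k(\{g,g'\})/\theta$. It is therefore executed at most $nm^2$ times. Finally, all numbers have polynomial length. For a root $i$, the number $u_i$ is $v_i(P_i)$ or $v_i(P_i)/\theta$. For any reachable agent, it is such a number times at most $n$ ratios of input values. During the inner loop, the agents still in $Z$ have been scaled by the same total factor as the agent who last left $Z$.
\end{proof}

For the rest of this section, $\cA$ is the output of Algorithm~\ref{alg:gmms} and $U$ is the pool of $\cP$. We fix an agent $i$, scale her valuation so that $u_i=1$, and write $v=v_i$ and $r=v(A_i)$. By Lemma~\ref{lem:ece}, every bundle $B$ of $\cA$ with at least two goods is of one of three kinds.
\begin{itemize}[itemsep=2pt,topsep=3pt]
\item A pair from $\cP$. Both of its goods are worth at most $1$, by (P1).
\item A drafted pair $\{h_j,s_j\}$ with $j\in L$. Here $v(h_j)\le p_j<\theta$ and $s_j\in U$.
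\item An extended bundle. Here $v(B\setminus\{g\})\le r$ for some $g\in B\cap U$ that was not drafted.
\end{itemize}
Every good of $U$ is worth at most $1$, and $r\ge1$. The next two lemmas describe how $i$ sees these bundles.

\begin{lemma}\label{lem:rich}
If $i\notin L$, then $r\ge\theta$ and every bundle with at least two goods is worth at most $r+1$. All but at most one of these bundles are worth at most $3r/2$.
\end{lemma}

\begin{proof}
We have $r\ge v(P_i)\ge\theta\ge3/2$. So a pair from $\cP$ is worth at most $2\le\min\{r+1,3r/2\}$. A bundle of the other two kinds is worth at most $r+v(g)$ for one of its goods $g\in U$. By stability, at most one good of $U$ is worth more than $\theta/2$, and $\theta/2\le r/2$.
\end{proof}

\begin{lemma}\label{lem:low}
Let $i\in L$, $p=p_i$ and $y=v(s_i)$. Then $0<y\le1\le p\le r-y$. Every bundle with at least two goods is
\begin{enumerate}[label=\rm\alph*)]
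\item an \emph{early pair}, both of whose goods are worth at most $p$; or
\item a \emph{late pair} $\{h_j,s_j\}$, with $v(h_j)\le\theta$ and $v(s_j)\le y$; or
\item an extended bundle, which is worth at most $r+y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $r\ge v(D_i)=p+y$. The pairs from $\cP$ are early. So are the drafted pairs of the agents $j$ who pick no later than $i$, since $p_j\le p$ for them. Every good still in the pool after the pick of $i$ is worth at most $y$, which gives b) and c).
\end{proof}

The two envy-based guarantees and the pairwise guarantee follow at once.

\begin{proposition}\label{prop:envy}
The allocation $\cA$ is \efo, $\frac{\theta}{\theta+1}$-\efx and $2/3$-\pmms.
\end{proposition}

\begin{proof}
A singleton bundle causes no violation; for \pmms this is Lemma~\ref{lem:bounds}a. So let $B$ have at least two goods. If $B$ is one of the pairs, it contains a good worth at most $1\le r$, and we remove the other one. If $B$ is extended, we remove its last good. This proves \efo.

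If $i\notin L$, then $v(B)\le r+1\le(1+1/\theta)r$. If $i\in L$, then removing any good from $B$ leaves value at most $\max\{p,\theta,r+y\}\le\theta r$, because $y\le r/2$. Since $\theta\le\phi$, we have $\theta\le1+1/\theta$. This proves the \efx bound.

Finally, Lemmas~\ref{lem:rich} and~\ref{lem:low} give $v(B)\le2r$ in all cases. Thus $\bmu_i(2,A_i\cup B)\le3r/2$.
\end{proof}

\subsection{Groupwise Maximin Share Fairness}

We bound the share of a group by assigning weights to the goods, as is common for bin covering.

\begin{theorem}\label{thm:gmms}
The allocation returned by Algorithm~\ref{alg:gmms} is $\frac1\theta$-\gmms.
\end{theorem}

\begin{proof}
Let $Q$ be a group containing $i$, and let $R=\bigcup_{j\in Q}A_j$. We will define a number $W$ and nonnegative additive weights $\omega$ on $R$ such that
\begin{equation}\label{eq:weights}
\omega(R)<|Q|\,W,\qquad\text{and}\qquad \omega(S)\ge W\ \text{ for every $S\subseteq R$ with $v(S)>\theta r$.}
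\end{equation}
Then every partition of $R$ into $|Q|$ parts has a part of weight below $W$. This part is worth at most $\theta r$, so $\bmu_i(|Q|,R)\le\theta r$, as required.

In both cases below, a good that forms a singleton bundle of another agent gets weight $W$. It thus suffices to check the second condition for sets $S$ that contain no such good.

\case{Case 1 ($i\notin L$).} Let $W=3r/2$, and let every remaining good have weight equal to its value. The second condition holds because $\theta\ge3/2$. By Lemma~\ref{lem:rich}, all other bundles have weight at most $W$, except possibly one, whose weight is at most $r+1<2r$. The bundle $A_i$ has weight $r=W-r/2$, which makes up for this excess. So the first condition holds too.

\case{Case 2 ($i\in L$).} Let $W=r+y$, and classify the bundles of the other agents of $Q$ as in Lemma~\ref{lem:low}. Each good of an early pair gets weight $W/2$. The good $h_j$ of a late pair gets weight $r$. We call these goods \emph{marked}. Every remaining good, including those of $A_i$, has weight equal to its value. Then each other bundle has weight at most $W$, while $\omega(A_i)=r<W$. This is the first condition.

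Now let $v(S)>\theta r$, and recall that $y\le r/2$ and $p\le r-y$. If $S$ has no marked good, then $\omega(S)>3r/2\ge W$. If it has two or more, then $\omega(S)\ge W$, since each weighs at least $W/2$. If its only marked good belongs to an early pair, then
\[
\omega(S)>\frac W2+\theta r-p\ge\frac W2+\frac r2+y\ge W .
\]
If its only marked good belongs to a late pair, that good is worth at most $\theta\le\theta p\le\theta(r-y)$. Hence $\omega(S)>r+\theta y\ge W$. This completes the proof of \eqref{eq:weights}.
\end{proof}

Taking $\theta=3/2$ in Proposition~\ref{prop:envy} and Theorem~\ref{thm:gmms} proves part i) of the Main Theorem.

\begin{remark}
The factor $2/3$ is asymptotically tight for Algorithm~\ref{alg:gmms}. Take $n\ge2$ identical agents, with $n$ goods of value $1/n$ listed first, followed by $3n-1$ goods of value $1$. The preprocessing gives everyone two unit goods, and $L$ is empty. Envy cycle elimination then gives everyone one small good, and all but one agent a third unit good. The last agent has value $2+1/n$, while her share in the whole group is $3$.
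\end{remark}

\section{A $4/5$-Approximation of PMMS}\label{sec:pmms}

We now start again from Lemma~\ref{lem:prices}, and scale every valuation so that $u_i=1$. Let $U$ be the set of unmatched goods. Then
\[
v_i(h_i)=p_i\ge1,\qquad v_i(h_j)\le p_j,\qquad v_i(g)\le1\quad(g\in U).
\]
We split the agents into five classes by price:
\[
N_1:\ p_i\le\tfrac54,\qquad N_2:\ \tfrac54<p_i\le\tfrac75,\qquad N_3:\ \tfrac75<p_i\le\tfrac53,\qquad N_4:\ \tfrac53<p_i<\tfrac{13}6,\qquad N_5:\ p_i\ge\tfrac{13}6 .
\]

For envy cycle elimination to give $4/5$, each agent should value her bundle at least twice as much as any pool good. So agents with a price of up to about $2$ need a second good. Adding a good to an expensive $h_j$, however, can hurt a cheap agent who values both goods. We protect such an agent by letting her take a third good first. This creates a new danger, since somebody may value all three goods of her bundle highly. To rule it out, the cheap agents receive their second goods through a matching. The matching ensures that if an agent could replace her second good at little loss, then the other cheap agents do not want it much.

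The weight of the edge between $i\in N_1\cup N_2$ and $g\in U$ is $f_i(v_i(g))$, where
\[
f_i(t)=\min\{3t,\ t+\tfrac23\}\quad(i\in N_1),\qquad\qquad f_i(t)=\max\{t-\tfrac34,\ 0\}\quad(i\in N_2).
\]
For $i\notin N_5$, we denote the second good of $i$ by $s_i$ and put $y_i=v_i(s_i)$. At any moment, $z_i$ denotes the value of $i$ for her favorite pool good. The \emph{candidates} and their \emph{keys} are the following.
\begin{itemize}[itemsep=2pt,topsep=3pt]
\item An agent $j\in N_1\cup N_2$ who holds two goods has key $p_j+y_j-z_j$. She is a candidate if $z_j\ge1/3$ and her key is at most $13/10$.
\item An agent $j\in N_4$ who holds one good is a candidate, with key $3p_j/5<13/10$.
\end{itemize}

\begin{algorithm}[ht]
\DontPrintSemicolon
give $h_i$ to each agent $i$, and scale the valuations as above\;
give the agents $i\in N_1\cup N_2$ distinct goods $s_i\in U$ that maximize $\sum_if_i(v_i(s_i))$ and, subject to this, $\sum_iv_i(s_i)$\label{line:match}\;
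\For{$j\in N_3$ in nondecreasing order of $p_j$}{$j$ takes her favorite pool good\;}
\While{there is a candidate\label{line:while}}{a candidate with the smallest key takes her favorite pool good\;}
let $\cD$ be the current partial allocation\;
for each $i$, set $d_i=v_i(D_i)$, $w_i=z_i$ and $T_i=\frac32d_i-w_i$\;
\Return Envy-Cycle-Elimination$(\cD,T)$\;
\caption{Match-Auction-and-Eliminate$(N,M)$}\label{alg:pmms}
\end{algorithm}

Line~\ref{line:match} is an assignment problem, and every agent receives at most two goods of $U$ before $\cD$ is fixed. So the algorithm runs in polynomial time. Since $|U|\ge2n+1$, the pool does not run out before that point. In $\cD$, the agents of $N_5$ have one good, those of $N_3\cup N_4$ have two, and the others have two or three.

Once an agent $i\notin N_5$ has received $s_i$, every pool good is worth at most $y_i$ to her. For $i\in N_1\cup N_2$ this holds because a better pool good would improve the matching of line~\ref{line:match}. Hence $w_i\le y_i\le1\le p_i$ and $d_i\ge p_i+y_i$. For $i\in N_5$ we have $w_i\le1$ and $d_i=p_i\ge13/6$. It follows that
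\begin{equation}\label{eq:T}
w_i\le\frac{d_i}2\ \text{ for all $i$},\qquad \frac32T_i\ge\frac94p_i\ \text{ for $i\notin N_5$},\qquad \frac32T_i\ge\frac{27}8\ \text{ for $i\in N_5$}.
\end{equation}

\subsection{Reduction to the Initial Bundles}

\begin{definition}
A bundle $B=D_j$ is \emph{harmless} for an agent $i\ne j$ if at least one of the following holds:
\begin{enumerate}[label=\rm(H\arabic*),leftmargin=*]
\item $v_i(B)\le\frac32d_i$;
\item $v_i(B\setminus\{g\})\le\frac14d_i$ for some $g\in B$;
\item $\bmu_i(2,D_i\cup B)\le\frac54d_i$ and $v_i(B)\le\frac32T_i$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:reduction}
If every bundle of $\cD$ is harmless for every other agent, then the output $\cA$ of Algorithm~\ref{alg:pmms} is $4/5$-\pmms.
\end{lemma}

\begin{proof}
Fix $i$, let $r=v_i(A_i)\ge d_i$, and let $B$ be another bundle of $\cA$. We need $\bmu_i(2,A_i\cup B)\le\frac54r$. By Lemma~\ref{lem:bounds}a, it suffices that $v_i(B)\le\frac32r$, or that $B$ is worth at most $\frac14r$ after removing some good.

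If $B$ is extended, then $v_i(B)\le\max\{r,T_i\}+w_i\le\frac32r$, by Lemma~\ref{lem:ece}b, \eqref{eq:T} and the definition of $T_i$. If $B=D_i$, then $v_i(B)\le r$. Otherwise $B$ is harmless for $i$, and under (H1) or (H2) we are done.

Under (H3) we use Lemma~\ref{lem:ece}a. If $r>T_i$, then $v_i(B)\le\frac32r$. If $A_i\supseteq D_i$, then Lemma~\ref{lem:bounds}d gives $\bmu_i(2,A_i\cup B)\le\frac54d_i+(r-d_i)\le\frac54r$.
\end{proof}

\subsection{Properties of the Matching and the Auction}

\begin{lemma}\label{lem:exchange}
Let $i\ne j$ be agents of $N_1\cup N_2$.
\begin{enumerate}[label=\rm\alph*)]
\item If $i\in N_1$ and $j\in N_2$, then $v_i(s_j)\le\frac1{12}+\frac32y_i$.
\item Suppose that $j$ takes a third good, with key $e$. Then $p_j\le e\le\frac{13}{10}$, and
\[
v_i(\{h_j,s_j\})\le e+y_i\ \text{ if $i\in N_1$},\qquad v_i(\{h_j,s_j\})\le e+\max\{y_i,\tfrac34\}\ \text{ if $i\in N_2$}.
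\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\in U$ be a good left unmatched in line~\ref{line:match}, and put $s=v_i(s_j)$. Giving $s_j$ to $i$ and $g$ to $j$ cannot increase the weight of the matching. Therefore
\begin{equation}\label{eq:exchange}
f_i(s)\le f_i(y_i)+f_j(y_j)-f_j(v_j(g)).
\end{equation}

a) Here $0\le f_j\le\frac14$ on $[0,1]$, so $f_i(s)\le f_i(y_i)+\frac14$. We have $f_i(y_i)\le3y_i$, and also
\[
f_i(y_i)\le\tfrac14(3y_i)+\tfrac34\big(y_i+\tfrac23\big)=\tfrac32y_i+\tfrac12 .
\]
If $f_i(s)=3s$, the first bound gives $s\le y_i+\frac1{12}$. If $f_i(s)=s+\frac23$, the second gives $s\le\frac32y_i+\frac1{12}$.

b) Let $g$ be the third good of $j$, and let $z=v_j(g)$. Then $\frac13\le z\le y_j$, so $p_j\le e$. Above $\frac13$, the function $f_j$ has slope at most $1$. Thus \eqref{eq:exchange} gives
\[
f_i(s)\le f_i(y_i)+y_j-z=f_i(y_i)+e-p_j .
\]
If $i\in N_1$, then $f_i$ has slope at least $1$ everywhere, so $s\le y_i+e-p_j$. If $i\in N_2$, then $s-\frac34\le f_i(s)$, so $s\le\max\{y_i,\frac34\}+e-p_j$. It remains to add $v_i(h_j)\le p_j$.
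\end{proof}

\begin{lemma}\label{lem:auction}
Suppose that an agent $j$ takes a good $g$, with key $e$, in the loop of line~\ref{line:while}. Let $i\in N_1\cup N_2$ be another agent, and put $t=v_i(g)$. Then $t\le y_i$, and at least one of the following holds:
\begin{enumerate}[label=\rm(\roman*)]
\item $d_i\ge p_i+y_i+t$;
\item $t<\frac13$;
\item $e\le p_i+y_i-t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We already know that $t\le y_i$. If $i$ took a third good earlier, she did so while $g$ was available, and (i) holds. Otherwise, consider the moment at which $j$ picks, when $t\le z_i$. If $z_i<\frac13$, then (ii) holds. If not, either $i$ is a candidate, and so her key is at least $e$, or her key exceeds $\frac{13}{10}\ge e$. In both cases $e\le p_i+y_i-z_i$, which gives (iii).
\end{proof}

\subsection{All Initial Bundles Are Harmless}

Fix an agent $i$. We drop the subscript $i$ from $v_i$, $p_i$, $y_i$, $d_i$ and $T_i$, and write $\bmu(S)=\bmu_i(2,S)$. Singletons are harmless by (H2). We deal with the most expensive agents first.

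\begin{lemma}\label{lem:top}
If $i\in N_5$, then every other bundle $B$ of $\cD$ is harmless for $i$.
\end{lemma}

\begin{proof}
We verify (H3), recalling that $d=p\ge\frac{13}6$. A pair is worth at most $\frac{13}6+1$ and a triple at most $\frac{13}{10}+2$. Both bounds are below $\frac{27}8\le\frac32T$. If $B$ is a pair, its goods are worth at most $p$ each, so $\bmu(D_i\cup B)\le p$ by Lemma~\ref{lem:bounds}b. If $B$ is a triple, Lemma~\ref{lem:bounds}c gives $\bmu(D_i\cup B)\le\max\{p,\frac{23}{10}\}\le\frac54p$.
\end{proof}

For $i\notin N_5$ we repeatedly use that $y\le1\le p$ and $d\ge p+y$, together with the following consequence:
\begin{equation}\label{eq:dichotomy}
\text{if }y\le\tfrac p3,\text{ then }y\le\tfrac d4;\qquad\qquad\text{if }y\ge\tfrac p3,\text{ then }\tfrac53p+y\le\tfrac32d .
\end{equation}
By \eqref{eq:T}, the second half of (H3) holds whenever $v(B)\le\frac94p$.

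\begin{lemma}\label{lem:pairs}
If $i\notin N_5$, then every pair $B=D_j=\{h_j,s_j\}$ with $j\ne i$ is harmless for $i$.
\end{lemma}

\begin{proof}
Put $t=v(s_j)\le1$. Suppose first that $p_j\le\frac54p$. Then $v(B)\le\frac94p$, and Lemma~\ref{lem:bounds}b with $Y=\{h_i,h_j,s_j\}$ gives $\bmu(D_i\cup B)\le\frac54p+(d-p)\le\frac54d$. So (H3) holds. From now on let $p_j>\frac54p$; in particular, $j\notin N_1$.

\case{Case 1 ($j\in N_2$).} Then $p<\frac45\cdot\frac75$, so $i\in N_1$. By Lemma~\ref{lem:exchange}a, $v(B)\le\frac75+\frac1{12}+\frac32y\le\frac32d$, which is (H1).

\case{Case 2 ($j\in N_3$, or $j\in N_4$ and $i\in N_3\cup N_4$).} Since $p<p_j$, agent $i$ received her second good before $j$ did. So $t\le y$. Also $p_j\le\frac53p$: this is clear for $j\in N_3$, and otherwise $p_j<\frac{13}6<\frac53\cdot\frac75$. By \eqref{eq:dichotomy}, either (H2) or (H1) holds.

\case{Case 3 ($j\in N_4$ and $i\in N_1\cup N_2$).} If $t\le\frac d4$, then (H2) holds. So let $t>\frac d4$, and apply Lemma~\ref{lem:auction} with $e=\frac35p_j$. Alternative (ii) is impossible, as it would give $4t<1+y\le d$.

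Under (i) we have $d\ge3t$. We also have $d\ge1+2t>1+\frac d2$, and so $d>2$. Therefore
\[
v(B)\le\tfrac{13}6+t\le\big(\tfrac{13}{12}+\tfrac13\big)d\le\tfrac32d .
\]
Under (iii) we have $p_j\le\frac53(d-t)$, and so $v(B)\le\frac53d-\frac23t\le\frac32d$. Either way, (H1) holds.
\end{proof}

\begin{lemma}\label{lem:triples}
If $i\notin N_5$, then every triple $B=D_j=\{h_j,s_j,g\}$ with $j\ne i$ is harmless for $i$.
\end{lemma}

\begin{proof}
Let $e$ be the key with which $j$ took $g$, so that $p_j\le e\le\frac{13}{10}$. Put $t=v(g)$.

\case{Case 1 ($i\in N_4$ takes $s_i$ after $j$ takes $g$).} Agent $i$ was a candidate when $j$ picked, so $p_j\le e\le\frac35p$. As $p>\frac53$, any two goods of $B$ are together worth at most $\frac35p+1\le\frac54p$. Lemma~\ref{lem:bounds}c and d give $\bmu(D_i\cup B)\le\frac54p+y\le\frac54d$. Moreover, $v(B)\le\frac{33}{10}\le\frac94p$. So (H3) holds.

\smallskip
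In the remaining cases $i$ received $s_i$ before $j$ took $g$, so $t\le y$. Lemma~\ref{lem:bounds}b with $Y=\{h_i,h_j,s_j\}$ then gives
\begin{equation}\label{eq:three}
\bmu(D_i\cup B)\le\max\{p,\tfrac{13}{10}\}+(d-p)+y .
\end{equation}

\case{Case 2 ($i\in N_3\cup N_4$).} Here $p>\frac75$, so $v(B)\le\frac{23}{10}+y\le\frac53p+y$. If $y\ge\frac p3$, then (H1) holds by \eqref{eq:dichotomy}. Otherwise $v(B)\le2p$, and \eqref{eq:three} gives $\bmu(D_i\cup B)\le d+y\le\frac54d$. So (H3) holds.

\case{Case 3 ($i\in N_2$ and $y<\frac34$).} By Lemma~\ref{lem:exchange}b, $v(B)\le\frac{13}{10}+\frac34+y=\frac{41}{20}+y$. Recall that $p>\frac54$. If $y\ge\frac7{20}$, then
\[
v(B)\le\tfrac{15}8+\tfrac32y\le\tfrac32d ,
\]
and (H1) holds. If $y<\frac7{20}$, then $v(B)\le\frac{12}5\le\frac94p$ and $\frac1{20}+y\le\frac14(\frac54+y)\le\frac d4$. Now \eqref{eq:three} gives $\bmu(D_i\cup B)\le d+\frac1{20}+y\le\frac54d$, and (H3) holds.

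\case{Case 4 ($i\in N_1$, or $i\in N_2$ and $y\ge\frac34$).} By Lemma~\ref{lem:exchange}b, $v(B)\le e+y+t$. We show (H1) under each alternative of Lemma~\ref{lem:auction}.
\begin{enumerate}[label=\rm(\roman*)]
\item Here $v(B)\le\frac{13}{10}+y+t\le\frac32(p+y+t)\le\frac32d$.
\item Here $t\le\frac12(y+\frac13)$, so $v(B)\le\frac{13}{10}+\frac16+\frac32y\le\frac32(p+y)\le\frac32d$.
\item Here $v(B)\le p+2y\le\frac32(p+y)\le\frac32d$, because $y\le p$.\qedhere
\end{enumerate}
\end{proof}

Lemmas~\ref{lem:top}, \ref{lem:pairs} and~\ref{lem:triples} establish the hypothesis of Lemma~\ref{lem:reduction}. This proves part ii) of the Main Theorem.

\begin{theorem}\label{thm:pmms}
Algorithm~\ref{alg:pmms} returns a $4/5$-\pmms allocation in polynomial time.
\end{theorem}

\appendix

\section{Zero Values and Few Goods}\label{app:positive}

We justify the assumption of Section~\ref{sec:prelims} that all values are positive and $m\ge3n+1$. Given any instance, add $3n+1$ dummy goods of value zero, and let $m'$ be the new number of goods. Deleting the dummy goods from an allocation changes no value and no maximin share, so it preserves the \efx, \pmms and \gmms guarantees. It also preserves \efo: if the good removed from a bundle was a dummy, then that bundle was not envied.

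For a fixed allocation, each of our guarantees is a finite list of inequalities $v_i(A_i)\ge\alpha F(v_i)$. Here $\alpha$ is rational, and $F(v_i)$ is obtained from the values of certain sets by taking minima and maxima. Thus $F$ is monotone, continuous and positively homogeneous, and it is integral on integer valuations.

If the values are rational, scale them to integers. Let $b$ be a common denominator of the factors $\alpha$, put $K=bm'+1$, and run the algorithm on the positive values $v_i'(g)=Kv_i(g)+1$. Its output satisfies
\[
Kv_i(A_i)+m'\ \ge\ v_i'(A_i)\ \ge\ \alpha F(v_i')\ \ge\ \alpha KF(v_i).
\]
So the integer $b\,v_i(A_i)-b\,\alpha F(v_i)$ is at least $-bm'/K>-1$, and hence is nonnegative. The same allocation therefore meets the guarantees for the original values.

For arbitrary real values, existence follows by a limit. Approximate the values by positive rationals. There are finitely many allocations, so one of them works for a sequence of approximations that converges to the given instance. By continuity it works for that instance too.

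\end{document}
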